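# The degrees of freedom of fully connected multi-way relay networks, to within one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Heath studied $K$ half-duplex users who have no transmitter channel knowledge and exchange messages with the help of informed relays. With $N$ single-antenna relays they achieved about $\sqrt N/2$ degrees of freedom (DoF), against an upper bound of $K/2$. We determine the entire DoF region of this network to within a total of one DoF, for every $K$ and every relay configuration. Up to that gap, only the total number $N$ of relay antennas matters. For $N<K$ the sum-DoF lies between $KN/(K+N-1)$ and $K(N+1)/(K+N)$. For $K\ge3$ it equals $K/2$ if and only if $N\ge K-1$. The results also reduce from quadratic to linear the number of relays needed for optimal interference alignment with blind transmitters in X and interference channels.

## 1. Problem and results

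### 1.1 Model

We use the network of [1]. There are $K\ge2$ single-antenna users, and relays with $N_1,\dots,N_L$ antennas. Put $N=\sum_\ell N_\ell\ge1$. User $i$ has an independent uniform message $W_{ki}$ of rate $R_{ki}$ for each user $k\ne i$. Write $W_k^{\rm in}$ and $W_k^{\rm out}$ for the messages to and from user $k$, and $W$ for all messages.

All nodes are half-duplex. A code of length $n$ fixes the set $S_t$ of users that transmit in slot $t$, and $X_i[t]=0$ for $i\notin S_t$. A listening user $k$ and a listening relay antenna $\ell$ receive

$$Y_k[t]=\sum_{i\ne k}h_{ki}[t]X_i[t]+\sum_{\ell=1}^N f_{k\ell}[t]X^R_\ell[t]+Z_k[t],$$

$$Y^R_\ell[t]=\sum_i g_{\ell i}[t]X_i[t]+Z^R_\ell[t].$$

The noises are i.i.d. $\mathcal{CN}(0,1)$. The channel coefficients are i.i.d. over links and time, with a density on $\mathbb C$ and finite variance. Each node has average power at most $P$.

- Users are *blind* and have restricted encoders: $X_i[1],\dots,X_i[n]$ depend only on $W_i^{\rm out}$.
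- A relay's signal in slot $t$ depends on its own earlier received signals and on all channel coefficients up to slot $t$.
- User $k$ decodes from its received signals, $W_k^{\rm out}$, and the channel coefficients. This is the receiver knowledge assumed in [3, 4]. The decoders of [1] likewise use end-to-end channels through the relays.

The DoF region $\mathcal D$ is the closure of the set of arrays $d_{ki}=\lim_{P\to\infty}R_{ki}(P)/\log P$ given by achievable rates. Logarithms are natural. Set $d_{kk}=0$ and

$$\mathrm{in}_k=\sum_i d_{ki},\qquad \mathrm{out}_i=\sum_k d_{ki},\qquad |d|=\sum_{k,i}d_{ki},\qquad d_\Sigma=\max_{d\in\mathcal D}|d|.$$

### 1.2 Best previous results

Let $Q=\sum_\ell N_\ell^2$. Lee and Heath [1] give a lower bound on $d_\Sigma$ of the form $\min\{K/2,\sqrt Q/2+O(1)\}$, and the cut-set upper bound $K/2$. They attain $K/2$ when $Q\ge(K-1)(K-2)+1$. The case of one relay with $K-1$ antennas is in [2].

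The X and interference channels arise by setting some messages to zero. For the $M\times J$ X channel, Tian and Yener [3] and Frank, Ochs and Sezgin [4] show that blind transmitters reach the informed-transmitter optimum $MJ/(M+J-1)$ when $Q\ge(M-1)(J-1)$. For the interference channel with $J$ pairs, [3] reaches $J/2$ with $J(J-2)$ single-antenna relays.

The upper bounds used in these works, including those of Cadambe and Jafar [5], do not depend on the relays. I know of no earlier converse for this model that does.

### 1.3 New results

Let $\mathcal I_N$ be the set of $d\ge0$ satisfying

$$\max_k \mathrm{in}_k+\max\Big\{\frac{|d|}{N},\ \max_i\mathrm{out}_i\Big\}\le1. \tag{1}$$

Let $\mathcal O_N$ be the set of $d\ge0$ satisfying, for all $k$ and $i$ (including $i=k$),

$$\mathrm{in}_k+\frac{|d|-\mathrm{in}_k}{N+1}\le1, \tag{2}$$

$$\mathrm{in}_k+\mathrm{out}_i-d_{ki}\le1. \tag{3}$$

Inequalities of type (3) are known from [2, 5]. Inequality (2) is new.

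**Theorem 1 (DoF region).** For every $K$ and every relay configuration,
$$\mathcal I_N\subseteq\mathcal D\subseteq\mathcal O_N .$$
For every $d\in\mathcal O_N$ there is $d'\in\mathcal I_N$ with $d'\le d$ entrywise and $|d|-|d'|\le1$.

The loss of one DoF is the total over all $K(K-1)$ messages.

**Theorem 2 (sum-DoF and exact threshold).** Let $\varphi(N)=\min\{\frac K2,\frac{KN}{K+N-1}\}$. Then
$$\varphi(N)\le d_\Sigma\le\varphi(N+1).$$
For $K\ge3$, we have $d_\Sigma=K/2$ if and only if $N\ge K-1$. If $N\le K-2$, then $d_\Sigma\le \frac K2-\frac1{6K}$.

**Corollary 3 (X and interference channels).**

(a) Let $\psi(m)=mJ/(m+J-1)$. The sum-DoF of the $M\times J$ X channel with blind transmitters lies between $\psi(\min\{M,N\})$ and $\psi(\min\{M,N+1\})$.

(b) The sum-DoF of the interference channel with $J\ge2$ pairs and blind transmitters lies between $\min\{\frac J2,\frac{JN}{J+N}\}$ and $\min\{\frac J2,\frac{J(N+1)}{J+N}\}$.

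The table gives the number of single-antenna relays needed for the optimal DoF.

| Network | Previously sufficient | Now sufficient | Now necessary |
|---|---|---|---|
| Multi-way, $K\ge3$ users | $(K-1)(K-2)+1$ | $K-1$ | $K-1$ |
| $M\times J$ X channel, $J\ge2$ | $(M-1)(J-1)$ | $M$ | $M-1$ |
| Interference channel, $J$ pairs | $J(J-2)$ | $J$ | $J-2$ |

For 100 users and 99 single-antenna relays, the bound of [1] is $5.5$ and the true value is $50$. There is also a gain for a single $N$-antenna relay: when $K\gg N$, the sum-DoF is about $N$ rather than $N/2$.

All our lower bounds treat the $N$ antennas as separate half-duplex relays. All our upper bounds hold in an *enhanced network*, where the $N$ antennas form one full-duplex relay that knows all channel coefficients in advance. Its signal still depends only on what it received in earlier slots. So, for the sum-DoF, one extra single-antenna relay is worth at least as much as full cooperation and full-duplex operation of all the relays.

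Full-duplex users, whose effect is left open in [1], also gain little.

**Theorem 4.** Suppose that in the enhanced network the users are also full-duplex. Then for every achievable $d$ there is $d'\in\mathcal I_N$ with $d'\le d$ and $|d|-|d'|\le2$.

### 1.4 Methods and credit

The scheme keeps the two phases of [1, 3]. Users first overhear interference, and the relays later reproduce it. In [1, 3] it is reproduced exactly, which takes quadratically many relay parameters. We reproduce it only up to an error of small rank, which the receivers project away.

The relay map is that of aligned network diagonalization, due to Shomorony and Avestimehr [7] and built on the monomial construction of Cadambe and Jafar [6]. In [7] the sources use channel knowledge to precode along the monomials. Lemma 5 shows that this precoding can be dropped. Pairing two channel matrices whose difference isolates a desired symbol is in the spirit of ergodic alignment [9].

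The converse uses the aligned-images method of Davoodi and Jafar [8], in a form proved below, and a statistical-equivalence argument as in [10]. The new step is a single virtual receiver that decodes every message without any user's side information.

## 2. Achievability

For $u\in\mathbb C^b$, let $D(u)$ be the diagonal matrix with diagonal $u$.

Fix integers $s\ge2$ and $r\ge1$, and put $b=s^r$. For a sequence $\alpha=(\alpha[1],\dots,\alpha[b])$ of points of $\mathbb C^r$, write $\alpha_v\in\mathbb C^b$ for its $v$-th coordinate sequence. Let $\Lambda(\alpha)$ be the $b\times b$ matrix with columns

$$\alpha^e=\Big(\prod_{v=1}^r\alpha_v[t]^{e_v}\Big)_{t\le b},\qquad e\in\{0,\dots,s-1\}^r.$$

**Lemma 5 (one generic channel emulates another).** Suppose each of $\alpha,\beta$ consists of independent points with densities on $\mathbb C^r$. Almost surely, $T=\Lambda(\alpha)\Lambda(\beta)^{-1}$ exists, is invertible, and satisfies
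$$\operatorname{rank}\big(D(\alpha_v)T-TD(\beta_v)\big)\le b/s\qquad(1\le v\le r).$$

*Proof.* Distinct monomials are linearly independent functions, so $\det\Lambda$ is a nonzero polynomial. Both matrices are therefore almost surely invertible.

By definition $T\beta^e=\alpha^e$. If $e_v<s-1$, then $D(\alpha_v)T$ and $TD(\beta_v)$ both send $\beta^e$ to $\alpha^{e'}$, where $e'$ is $e$ with $e_v$ increased by one. Their difference thus vanishes on $b-b/s$ independent vectors. ∎

**Proposition 6.** Let $N\le K$. Suppose there are $n_{ki}$ packets from $i$ to $k$, arranged in $\tau_1$ rounds. Each round contains at most $N$ packets, and these have distinct senders. Call a round *pure for $k$* if it contains exactly $N$ packets, all addressed to $k$. Let $\pi_k$ be the number of such rounds, and put
$$\tau_2=\max_k\Big(\sum_i n_{ki}-\pi_k\Big).$$
Then $\big(n_{ki}/(\tau_1+\tau_2)\big)\in\mathcal D$.

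*Proof.* Take $s>KN^2$, $r=KN$ and $b=s^{r}$. A packet is a vector in $\mathbb C^b$ whose entries have modulus at most $\sqrt P$. Every round lasts $b$ slots. All processing is linear, so we describe it without noise and restore the noise at the end.

*Phase 1: $\tau_1$ rounds.* Pad each round with zero packets so that exactly $N$ users transmit. They send their packets unchanged, and all other nodes listen.

Let $x[t]\in\mathbb C^N$ be the transmitted vector and $G[t]$ the $N\times N$ channel to the relay antennas. Antenna $\ell$ stores $r_\ell[t]=(G[t]x[t])_\ell$.

Define the *view* $v_j\in\mathbb C^b$ of user $j$ to be its received sequence if it listens, and its own packet if it transmits. Let $H[t]$ be the channel from the transmitting users to the listening users. Then

$$v_j=\sum_\ell D(A_{j\ell})\,r_\ell,\qquad A[t]=\begin{pmatrix}G[t]^{-1}\\ H[t]G[t]^{-1}\end{pmatrix},$$

with the rows of the $K\times N$ matrix $A[t]$ indexed by users. The map $(G,H)\mapsto(G^{-1},HG^{-1})$ is a smooth involution on $\{\det G\ne0\}$. Hence the matrices $A[t]$ are independent and have densities on $\mathbb C^{KN}$.

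*Phase 2: $\tau_2$ rounds.* All users listen. We show that in a single round every user can receive any one packet addressed to it. The packets to be delivered are fixed in advance, and sums over $k$ run over the users served in the round.

Suppose user $k$ is to receive the packet $x^k$, sent by user $i$. Use the superscript $k$ for quantities from the phase-1 round containing that packet. Let $B^k[t]$ be $A^k[t]$ with row $i$ added to row $k$. This operation is linear and invertible, so $B^k[t]$ has a density. Since $v_i^k=x^k$,

$$\sum_\ell D(B^k_{j\ell})\,r^k_\ell=v^k_j+\mathbf 1_{\{j=k\}}\,x^k. \tag{4}$$

Let $F[t]=(f_{j\ell}[t])$ be the downlink channel in the current round, and put $T^k=\Lambda(F)\Lambda(B^k)^{-1}$. Antenna $\ell$ sends
$$\sum_k T^k r^k_\ell .$$
It uses only its own stored signals. By Lemma 5 and (4), a served user $j$ receives

$$\sum_{k,\ell}D(F_{j\ell})T^kr_\ell^k=\sum_kT^kv_j^k+T^jx^j+e_j .$$

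Here $e_j$ lies in the sum of the column spaces of the matrices $D(F_{j\ell})T^k-T^kD(B^k_{j\ell})$. This subspace depends only on the channels and has dimension at most $KNb/s$.

User $j$ knows all its views $v^k_j$. It subtracts $\sum_kT^kv_j^k$ and applies $(T^j)^{-1}$. It thereby obtains $x^j$, up to an error in a known subspace of dimension at most $KNb/s$.

From a round that is pure for $k$, only $N-1$ packets need to be delivered. User $k$ obtains the last one from its view $v_k=\sum_iD(h_{ki})x_i$, since each $D(h_{ki})$ is almost surely invertible. So $\tau_2$ rounds suffice, and every error lies in a known subspace of dimension at most $\rho:=KN^2b/s$.

*Causality and power.* Row $t$ of $T^k$ depends only on phase-1 channels and on $F[t]$. For $P\ge1$ and any packets, each antenna's signal in slot $t$, including forwarded noise, has conditional second moment at most $c[t]P$. Here $c[t]\ge1$ is a finite function of the channels up to that slot. All antennas multiply their signals by $(Nc[t])^{-1/2}$, and the receivers undo this common factor.

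*Rates.* With noise, each packet $x$ is recovered as $x+e+z$. The error $e$ lies in a known subspace, which we enlarge to dimension exactly $\rho$. The term $z$ is a linear function of the noises, with coefficients that depend on the channels but not on $P$.

Let $\Pi$ be the projection onto the orthogonal complement of the error subspace. The channel $x\mapsto\Pi(x+z)$ involves no other packet. Repeating the whole procedure makes it a memoryless channel with state known at the receiver.

Take the entries of $x$ i.i.d. and uniform on the disc of radius $\sqrt P$. For a fixed channel realization,
$$h(x)=b\log(\pi P),\qquad h\big(x\mid\Pi(x+z)\big)\le(b-\rho)\log(\pi e\kappa)+\rho\log(\pi eP),$$
where $\kappa=1+\mathbb E\|z\|^2$ is finite and does not depend on $P$. Mutual information is nonnegative, so by Fatou's lemma its average over the channels is at least $(b-\rho-o(1))\log P$.

One repetition takes $b(\tau_1+\tau_2)$ slots. Letting $s\to\infty$ gives $\rho/b\to0$ and proves the claim. ∎

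**Proof that $\mathcal I_N\subseteq\mathcal D$.** If $N>K$, use only $K$ antennas. This leaves (1) unchanged, because $|d|/K\le\max_i\mathrm{out}_i$.

By closure it suffices to treat rational $d\neq0$. Choose $\tau$ so that all $n_{ki}=\tau d_{ki}$, and also $\tau_1=\tau\max\{|d|/N,\max_i\mathrm{out}_i\}$, are integers. List the packets sender by sender and deal them cyclically into $\tau_1$ rounds. Each round gets at most $N$ packets. No two of them have the same sender, since each sender has at most $\tau_1$ packets.

We have $\tau_2\le\tau\max_k\mathrm{in}_k$, so (1) gives $\tau_1+\tau_2\le\tau$. Apply Proposition 6. ∎

**Proof that $d_\Sigma\ge\varphi(N)$.** Use $m=\min\{N,K-1\}$ antennas and one pure round for each user. There are $Km$ packets, with $\tau_1=K$ and $\tau_2=m-1$. The sum-DoF is $Km/(K+m-1)=\varphi(N)$. ∎

## 3. Two entropy lemmas

From now on we work in the enhanced network, with relay power $NP$. Fix a sequence of codes with vanishing error probability, and put $d_{ki}=R_{ki}/\log P$.

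Let $\mathcal H$ denote all channel coefficients, including those of the auxiliary antennas introduced below. An *output* is a linear combination of the symbols transmitted in one slot, plus its own $\mathcal{CN}(0,1)$ noise. For a family $Y$ of $|Y|$ outputs, define

$$\Phi(Y\mid U)=\frac{h(Y\mid U,\mathcal H)-|Y|\log\pi e}{n\log P}.$$

Write $\bar I$ for mutual information conditioned on $\mathcal H$ and divided by $n\log P$.

The function $\Phi$ obeys the chain rule and decreases under conditioning. It is nonnegative when the noises of $Y$ are jointly independent of $U$ and the noiseless part of $Y$. This holds for every term below; note that users never retransmit their noise. In particular, deleting outputs from the families below does not increase $\Phi$.

We write $a\lesssim b$ if $a\le b+\varepsilon_n+\eta(P)$. Here $\varepsilon_n\to0$ as $n\to\infty$ for fixed $P$, and $\eta(P)\to0$ as $P\to\infty$, uniformly over codes.

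**Lemma 7 (counting).** For $t$ in some set of slots, let $Y[t]=C[t]\xi[t]+Z[t]$ be a family of $q_t\le N+2$ outputs. Here $\xi[t]$ consists of $m_t$ transmitted symbols, and the entries of $C[t]$ are i.i.d. from the fading law or from $\mathcal{CN}(0,1)$. For any conditioning variables $U_t$:

(a) $\sum_t\Phi(Y[t]\mid U_t)\lesssim\frac1n\sum_t\min\{q_t,m_t\}$.

(b) If $Y'[t]\subseteq Y[t]$ contains at least $m_t$ outputs, then $\sum_t\Phi(Y[t]\setminus Y'[t]\mid Y'[t],U_t)\lesssim0$.

Symbols determined by the conditioning can be subtracted first, so they need not be counted in $m_t$.

*Proof.* We may drop $U_t$. Put $p_t=\mathbb E[\|\xi[t]\|^2\mid\mathcal H]$. Given $\mathcal H$, the entropy of an output with coefficient row $c$ exceeds $\log\pi e$ by at most

$$\log(1+\|c\|^2p_t)\le\log(1+P)+\|c\|^2+p_t/P. \tag{5}$$

The last two terms have bounded expected time averages. This gives (a) with $q_t$ in place of the minimum.

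For (b), choose $m_t$ outputs $Y_0$ from $Y'[t]$. Their coefficient matrix $C_0$ is almost surely invertible. Subtracting $cC_0^{-1}Y_0$ from another output leaves Gaussian noise of variance $1+\|cC_0^{-1}\|^2$.

Given $\varepsilon>0$, this variance is below a constant except on an event of probability at most $\varepsilon$. On that event use (5). The sum in (b) is then at most $O(\varepsilon)+O_\varepsilon(1/\log P)$, which proves (b). The remaining part of (a) follows from (b) and the chain rule. ∎

**Lemma 8 (the fading law does not matter).** Let $Y$ and $Y'$ each have $q_t\le N+2$ outputs in slot $t$. Suppose both observe the inputs of the same set of users, and no relay signal. Suppose their coefficients and noises are independent of the messages, and their coefficients are i.i.d. from laws $\mu$ and $\mu'$ respectively, each with a density and finite variance. Then for every set $U$ of messages,
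$$\Phi(Y\mid U)\lesssim\Phi(Y'\mid U),$$
and symmetrically.

*Proof.* Entropies in this proof are not normalized.

*Reduction to one antenna.* Change the coefficient law one antenna at a time. By the chain rule, we may absorb the other antennas' outputs and coefficients into $U$.

Let $X_t$ be the observed input vector, with $X_t=0$ in slots where the antenna is absent. Let $a=(a_t)$ and $g=(g_t)$ be the antenna's old and new coefficient rows. The variables $a$, $g$ and $(X,U)$ are mutually independent.

*Rounding.* Let $[\cdot]$ denote rounding to the nearest Gaussian integer. For $\xi\in\mathbb C^n$ and independent noise $Z$,
$$I(\xi;\xi+Z\mid U)-H([\xi]\mid U)=I(\xi;\xi+Z\mid[\xi],U)-H([\xi]\mid\xi+Z,U).$$
Both terms on the right are nonnegative and $O(n)$. For the first, $|\xi_t-[\xi_t]|^2\le\frac12$. For the second, $[\xi_t]-[\xi_t+Z_t]$ is a Gaussian integer with bounded second moment.

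Put $A_t=[a_tX_t]$ and $B_t=[g_tX_t]$. It therefore suffices to prove, for each $\varepsilon\in(0,1)$,

$$H(A\mid U,a)\le H(B\mid U,g)+2\varepsilon n\log P+O_\varepsilon(n). \tag{6}$$

*Making $X$ a function of $A$.* Given $(U,a)$, draw for each possible value $\nu$ of $A$ a sample $x(\nu)$ from the law of $X$ given $(A=\nu,U,a)$. Do this conditionally independently of $A$ and $g$. Replacing $X$ by $x(A)$ does not change the joint law of $(X,U,a,g)$.

Let $\Theta=(U,a,(x(\nu))_\nu)$. Then
$$H(A\mid U,a)=H(A\mid\Theta,g)\le H(B\mid U,g)+H(A\mid B,\Theta,g).$$
It remains to bound the last term.

*The aligned set.* Let
$$\mathcal A=\{\nu:[g_tx_t(\nu)]=B_t\text{ for all }t\}.$$
This set contains $A$ and is determined by $(B,\Theta,g)$.

Choose a bounded set $E$, of probability at least $1-\varepsilon$, on which the density of $g_t$ is bounded. Call $t$ *good* if $g_t\in E$ and *bad* otherwise. Write $\langle z\rangle=1+\|z\|^2$, and put
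$$w(\nu)=\prod_{t\ \rm good}\langle\nu_t\rangle^{-\varepsilon}\prod_{t\ \rm bad}\langle\nu_t\rangle^{-1-\varepsilon}.$$
Gibbs' inequality, applied to $w$ normalized on $\mathcal A$, gives

$$H(A\mid B,\Theta,g)\le\mathbb E[-\log w(A)]+\mathbb E\log\sum_{\nu\in\mathcal A}w(\nu). \tag{7}$$

Since $g$ is independent of $A$, the first term is at most $2\varepsilon\sum_t\mathbb E\log\langle A_t\rangle$. By the power constraint and concavity, this is at most $2\varepsilon n\log P+O(n)$.

For the second term, condition on $A$, $\Theta$ and the set of good slots. Put $\Delta_t=x_t(\nu)-x_t(A)$. If $\nu\in\mathcal A$, then $|g_t\Delta_t|\le\sqrt2$ for all $t$. These events are independent over $t$. For good $t$ the probability is at most $c_\varepsilon/\langle\Delta_t\rangle$, because both $E$ and the density on $E$ are bounded.

Also $|\nu_t-A_t|\le\|a_t\|\|\Delta_t\|+\sqrt2$, so $\langle\nu_t-A_t\rangle\le5\langle a_t\rangle\langle\Delta_t\rangle$.

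Let $\zeta=\sum_z\langle z\rangle^{-1-\varepsilon}<\infty$, the sum being over the Gaussian integers. The conditional expectation of $\sum_{\nu\in\mathcal A}w(\nu)$ is then at most a product over $t$. A bad slot contributes the factor $\zeta$. A good slot contributes
$$5c_\varepsilon\langle a_t\rangle\sum_z\langle z\rangle^{-\varepsilon}\langle z-A_t\rangle^{-1}\le10\,c_\varepsilon\zeta\,\langle a_t\rangle,$$
where we used $x^{-\varepsilon}y^{-1}\le x^{-1-\varepsilon}+y^{-1-\varepsilon}$.

Since $\mathbb E\log\langle a_t\rangle<\infty$, Jensen's inequality bounds the second term of (7) by $O_\varepsilon(n)$. This proves (6). ∎

## 4. The outer bound

Let $m_t=|S_t|$, and let $\sigma_k$ be the fraction of slots in which user $k$ transmits. Let $Y_k$ be everything user $k$ receives.

### 4.1 Auxiliary observations

Define $V_k[t]$ to consist of:

- the $N$ relay outputs with user $k$'s contribution removed, namely $Y_\ell^R[t]-g_{\ell k}[t]X_k[t]$;
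- if $k\notin S_t$, also $\bar Y_k[t]=\sum_{i\ne k}h_{ki}[t]X_i[t]+Z_k[t]$.

Write $V_k^{t-1}$ for these observations before slot $t$, and $V_k$ for all of them. They do not involve $W_k^{\rm out}$.

Given $W_k^{\rm out}$ and $\mathcal H$, the past $V_k^{t-1}$ determines the relay's signals up to and including slot $t$. It therefore determines $Y_k^{t-1}$ and $Y_k[t]-\bar Y_k[t]$. In particular, $(V_k,W_k^{\rm out},\mathcal H)$ determines $Y_k$.

Next introduce a virtual receiver $O$ with $N+1$ antennas and i.i.d. $\mathcal{CN}(0,1)$ coefficients. It hears all the users and no relay.

For each $k$ we extract from $O$ an observation $O_k$ that does not involve user $k$. If $k\notin S_t$, let $O_k[t]=O[t]$. If $k\in S_t$, apply to $O[t]$ a unitary matrix that rotates user $k$'s channel vector onto the last axis and depends only on that vector. Let $O_k[t]$ be the first $N$ coordinates.

The rotated noise and the rotated coefficients of the other users remain i.i.d. $\mathcal{CN}(0,1)$. So $O_k$ has the same form as $V_k$, with a different fading law. By Lemma 8, for every set $U$ of messages,

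$$\Phi(O_k\mid U)\lesssim\Phi(V_k\mid U)\lesssim\Phi(O_k\mid U). \tag{8}$$

### 4.2 The virtual receiver decodes everything

Apply (8) with $U=\varnothing$ and with $U=W_k^{\rm in}$. Independence of $W_k^{\rm out}$ and Fano's inequality then give
$$\bar I(W_k^{\rm in};O)\ge\bar I(W_k^{\rm in};O_k)\gtrsim\bar I(W_k^{\rm in};V_k)=\bar I(W_k^{\rm in};V_k,W_k^{\rm out})\gtrsim\mathrm{in}_k .$$
This holds for every $k$, so $H(W\mid O,\mathcal H)/(n\log P)\lesssim0$. Also $\Phi(O\mid W)=0$. Hence, for every set $U$ of messages,

$$\sum_{W_{ji}\notin U}d_{ji}\lesssim\bar I(W;O\mid U)=\Phi(O\mid U). \tag{9}$$

### 4.3 The relay cannot cancel what it cannot predict

Define the interference at user $k$ as
$$\Gamma_k=\Phi(Y_k\mid W_k^{\rm in},W_k^{\rm out})\ge0.$$
Fano's inequality and Lemma 7(a) give

$$\mathrm{in}_k+\Gamma_k\lesssim\Phi(Y_k\mid W_k^{\rm out})\lesssim1-\sigma_k. \tag{10}$$

Let $U\supseteq W_k^{\rm in}$ be a set of messages. Expand $\Gamma_k$ by the chain rule, and condition the term for slot $t$ additionally on $V_k^{t-1}$ and $U$. By §4.1, we may then replace $Y_k[t]$ by $\bar Y_k[t]$ and drop $Y_k^{t-1}$. We may also drop the messages in $W_k^{\rm out}\setminus U$, which are independent of $(V_k,U)$. Thus

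$$\Gamma_k\ge\sum_{t:\,k\notin S_t}\Phi(\bar Y_k[t]\mid V_k^{t-1},U). \tag{11}$$

### 4.4 Proof of (2)

Take $U=W_k^{\rm in}$, and first consider a slot with $k\notin S_t$. Permuting the $N+1$ outputs of $V_k[t]$, together with their coefficient rows, preserves the joint law of these outputs, $V_k^{t-1}$, $U$ and $\mathcal H$. This is because the users are blind and the coefficients are i.i.d. Subadditivity therefore gives
$$\Phi(V_k[t]\mid V_k^{t-1},U)\le(N+1)\,\Phi(\bar Y_k[t]\mid V_k^{t-1},U).$$

In a slot with $k\in S_t$, the family $V_k[t]$ has $N$ outputs and $m_t-1$ inputs. By (11) and Lemma 7(a),
$$\Phi(V_k\mid U)\lesssim(N+1)\Gamma_k+\frac1n\sum_{t:\,k\in S_t}\min\{m_t-1,N\}.$$

Passing from $O$ to $O_k$ deletes one output in each of $n\sigma_k$ slots. Hence $\Phi(O\mid U)\lesssim\Phi(O_k\mid U)+\sigma_k$, by (5). Combining this with (8) and (9),

$$|d|-\mathrm{in}_k\lesssim(N+1)\Gamma_k+\frac1n\sum_{t:\,k\in S_t}\min\{m_t,N+1\}. \tag{12}$$

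The right side is at most $(N+1)(\Gamma_k+\sigma_k)$. By (10), this is $\lesssim(N+1)(1-\mathrm{in}_k)$. Letting $n\to\infty$ and then $P\to\infty$ proves (2).

### 4.5 Proof of (3)

For $i=k$, let $U$ contain all messages except $W_k^{\rm out}$. Given $U$, the only unknown user input is $X_k$. By (9) and Lemma 7(a),

$$\mathrm{out}_k\lesssim\sigma_k. \tag{13}$$

Together with (10), this gives (3).

For $i\ne k$, let $U$ contain all messages except the $W_{ji}$ with $j\ne k$. Then $U\supseteq W_k^{\rm in}$, and the only unknown user input is $X_i$. By (9), Lemma 7(b) and (8),
$$\mathrm{out}_i-d_{ki}\lesssim\Phi(O\mid U)\lesssim\Phi(O_k\mid U)\lesssim\Phi(V_k\mid U).$$

Expand the last term by the chain rule. In slots where $k$ listens, use Lemma 7(b) to keep only $\bar Y_k[t]$. In the other slots use Lemma 7(a). By (11) and (10),
$$\Phi(V_k\mid U)\lesssim\Gamma_k+\sigma_k\lesssim1-\mathrm{in}_k.$$
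This proves (3), and hence $\mathcal D\subseteq\mathcal O_N$.

### 4.6 The gap is at most one

Let $d\in\mathcal O_N$. Choose $k$ with $\mathrm{in}_k$ largest, and put $u=1-\mathrm{in}_k$. Form $d'$ by deleting all messages to $k$ and multiplying the remaining entries by $N/(N+1)$.

By (2), $|d'|\le Nu$. By (3), each user's outgoing total in $d'$ is at most $u$. Each incoming total is at most $1-u$. Hence $d'\in\mathcal I_N$. The loss is
$$|d|-|d'|=\mathrm{in}_k+\frac{|d|-\mathrm{in}_k}{N+1}\le1,$$
again by (2). This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

The lower bound was proved in Section 2. Summing (2) over $k$ gives $|d|\le K(N+1)/(K+N)$. Summing (3) with $i=k$ gives $|d|\le K/2$. Thus $\varphi(N)\le d_\Sigma\le\varphi(N+1)$, and $d_\Sigma=K/2$ when $N\ge K-1$.

These bounds do not exclude $K/2$ when $N=K-2$, so a further argument is needed. Adding antennas cannot hurt, so assume $N=K-2\ge1$.

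Let $p$ be the fraction of slots in which no user transmits. We show that a code close to $K/2$ needs $p$ to be large, and also needs $p$ to be small.

Let $\bar m$ be the time average of $m_t$, and put
$$\delta=K-2|d|,\qquad\lambda_k=1-\sigma_k-\mathrm{in}_k .$$
Then $\sum_k\lambda_k=K-\bar m-|d|$. By (10), $0\le\Gamma_k\lesssim\lambda_k$. By (13), $|d|\lesssim\bar m$. Therefore

$$\sum_k\lambda_k\lesssim\delta,\qquad\bar m\lesssim K-|d|=\frac{K+\delta}2. \tag{14}$$

**Lower bound on $p$.** Sum (12) over $k$, using $N+1=K-1$:
$$(K-1)|d|\lesssim(K-1)(K-\bar m-|d|)+\frac1n\sum_tm_t\min\{m_t,K-1\}.$$
Rearranging,
$$\frac1n\sum_tm_t(K-1-m_t)^+\lesssim(K-1)\delta .$$
Every integer $m\ge1$ satisfies $m+m(K-1-m)^+\ge K-1$. Hence $(K-1)(1-p)\lesssim\bar m+(K-1)\delta$. With (14), this gives

$$K-2\lesssim2(K-1)p+(2K-1)\delta. \tag{15}$$

**Upper bound on $p$.** Let $Y_j^0$ be what user $j$ receives in the slots where no user transmits. In these slots the only inputs are the $N$ relay symbols.

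Fix $k$. For $i\ne k$, let $U_i$ contain all messages except $W_{ki}$. There are exactly $N$ users $j\notin\{i,k\}$. For each of them, $U_i$ contains $W_j^{\rm in}$ and $W_j^{\rm out}$, so $\Phi(Y_j^0\mid U_i)\le\Gamma_j$. Applying Lemma 7(b) to these $N$ users,
$$\bar I(W_{ki};Y_k^0\mid U_i)\le\Phi(Y_k^0\mid U_i)\le\Phi\big((Y_j^0)_{j\ne i}\mid U_i\big)\lesssim\sum_{j\notin\{i,k\}}\Gamma_j .$$
The messages are independent, so
$$\bar I(W_k^{\rm in};Y_k^0\mid W_k^{\rm out})\le\sum_{i\ne k}\bar I(W_{ki};Y_k^0\mid U_i)\lesssim(K-2)\sum_{j\ne k}\Gamma_j .$$

Since $\Phi(Y_k^0\mid W_k^{\rm in},W_k^{\rm out})\le\Gamma_k$, it follows that
$$\Phi(Y_k^0\mid W_k^{\rm out})\lesssim\Gamma_k+(K-2)\sum_{j\ne k}\Gamma_j .$$
The other slots in which user $k$ listens make up a fraction $1-\sigma_k-p$. By (10) and Lemma 7(a),
$$\mathrm{in}_k+\Gamma_k\lesssim(1-\sigma_k-p)+\Gamma_k+(K-2)\sum_{j\ne k}\Gamma_j .$$
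Using $K\ge3$ and (14), we obtain

$$p\lesssim\lambda_k+(K-2)\sum_{j\ne k}\lambda_j\lesssim(K-2)\delta. \tag{16}$$

**Conclusion.** Inequalities (15) and (16) give $K-2\lesssim(2K^2-4K+3)\delta$. For $K\ge3$ we have $2K^2-4K+3\le3K(K-2)$. So in the limit $\delta\ge1/(3K)$, which means $|d|\le\frac K2-\frac1{6K}$. ∎

## 6. Proofs of Corollary 3 and Theorem 4

**Corollary 3(a).** For the lower bound, apply Proposition 6 with $m=\min\{M,N\}$ antennas and one pure round for each of the $J$ receivers. This gives $\psi(m)$.

Summing (2) over the receivers gives $|d|\le\psi(N+1)$. Summing (3) over the $MJ$ transmitter–receiver pairs gives $|d|\le\psi(M)$.

**Corollary 3(b).** Give each pair $\min\{\frac12,\frac N{J+N}\}$ DoF. This satisfies (1).

Summing (2) over the receivers gives $|d|\le J(N+1)/(J+N)$. By (3), any two pairs have at most one DoF together, so $|d|\le J/2$.

The models of [3, 4] have no links into transmitters or out of receivers, and the scheme does not need them. Use at most as many relay antennas as there are transmitters, pad with transmitters only, and keep only the receivers' rows of $B^k$ and $F$. ∎

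**Theorem 4.** Each user now listens in every slot, so $V_k[t]$ always has $N+1$ outputs. Give $O$ a total of $N+2$ antennas. Form $O_k$ by rotating and deleting one coordinate in every slot.

Then (8) and (9) are unchanged. Inequality (10) holds with right side $1$, and (11) holds with the sum over all slots. The arguments of §4.4 and §4.5 give

$$|d|-\mathrm{in}_k\le(N+1)(1-\mathrm{in}_k)+1,$$

$$\mathrm{out}_k\le1,\qquad\mathrm{out}_i-d_{ki}\le1-\mathrm{in}_k\quad(i\ne k).$$

Choose $k$ with $\mathrm{in}_k$ largest, and put $u=1-\mathrm{in}_k\ge0$. Delete all messages to or from $k$. Each remaining outgoing total is at most $u$, and each incoming total is at most $1-u$.

If the remaining sum is at most $Nu$, the array lies in $\mathcal I_N$, and the loss is $\mathrm{in}_k+\mathrm{out}_k\le2$. Otherwise, scale the array down to sum $Nu$. It then lies in $\mathcal I_N$, and the loss is $|d|-Nu\le\mathrm{in}_k+u+1=2$. ∎

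## 7. What is not settled

The last degree of freedom remains open when $N\le K-2$, and the constant $N+1$ in (2) cannot be lowered in general. By [3, Theorem 1], one $N$-antenna relay attains $\psi(N+1)$ on the $(N+1)\times J$ X channel whenever $J\le N+1$. Corollary 3 shows that this value is the exact sum-DoF for every $M\ge N+1$. The same example shows that $\varphi(N)$ is not always exact: for $N=1$ and $K\ge4$ it gives $4/3>\varphi(1)$.

Our scheme is asymptotic. It uses blocks of $s^{KN}$ slots, whereas the schemes of [1, 3] need only $O(K)$ slots. How short the blocks can be with linearly many relays is open.
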